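\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\D{\mathbb{D}}
\newcommand\Sp{\mathbb{S}}
\newcommand\G{\mathcal{G}}

\begin{document}

\title{A short proof of the nodal domain lower bound\\ for sums of two distorted plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a surface of non-positive curvature with a Euclidean end and a thin hyperbolic trapped set. Ingremeau showed that, after a generic perturbation of the metric, the real part of the sum of two distorted plane waves with nearby directions has at least $ch^{-2}$ nodal domains in a given open set.

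We give a short proof of this theorem. It consists of an approximation of a Bessel function, an integration by parts, and the first variation formula for length. We also show that two conditions left implicit in the original statement are necessary.
\end{abstract}

\section{Introduction}

On a compact surface, Courant's theorem allows a solution of $-h^2\Delta\phi=\phi$ at most $O(h^{-2})$ nodal domains, and there is no matching lower bound in general. Nazarov and Sodin \cite{NS09,NS16} proved that random waves do reach the order $h^{-2}$. Bourgain \cite{Bou14}, and then Buckley and Wigman \cite{BW16}, transferred this to deterministic eigenfunctions on the torus. Ingremeau \cite{Ing16} obtained the same order for certain scattering states on surfaces of infinite area. The purpose of this paper is to simplify his proof.

\subsubsection*{Distorted plane waves}
Let $(X,g)$ be a smooth, connected, complete surface which is \emph{Euclidean near infinity}: the complement of a bounded open set $X_0$ is isometric to $\{x\in\R^2;\ |x|\geq R_0\}$. For $\omega\in\Sp^1$ and $h>0$, the \emph{distorted plane wave} $E_h(\cdot\,;\omega,g)$ is the unique solution of $(-h^2\Delta_g-1)E_h=0$ for which $E_h-e^{ix\cdot\omega/h}$ is outgoing, meaning that
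\[
\big(\partial_{|x|}-i/h\big)\big(E_h-e^{ix\cdot\omega/h}\big)=o(|x|^{-1/2})\qquad\text{as }|x|\to\infty.
\]
For a real function $F$ and $\Omega\subset X$, we write $N_{\subset\Omega}(F)$ for the number of connected components of $\{F\neq0\}$ contained in $\Omega$.

\subsubsection*{Classical dynamics}
Let $\Phi^t$ be the geodesic flow on $S^*X$. The \emph{trapped set} $K_g$ is the union of its bounded orbits. We assume that
\begin{equation}\label{hyp}
K_g\text{ is a non-empty hyperbolic set, and }\dim_{Haus}K_g<2.
\end{equation}

\subsubsection*{Perturbations of the metric}
Let $\G$ be the set of smooth metrics equal to $g$ outside $X_0$. We give it the $C^k$ topology, for any fixed $k\geq2$. A property holds for a \emph{generic perturbation} of $g$ if it holds on an open dense subset of a neighbourhood of $g$ in $\G$.

\subsubsection*{Main theorem}

\begin{theorem}[Ingremeau]\label{main}
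Let $(X,g)$ be a surface of non-positive curvature, Euclidean near infinity and satisfying (\ref{hyp}). For every compact set $L\subset X$, there are $\epsilon>0$ and an open neighbourhood $\G_0$ of $g$ in $\G$ with the following property.

Let $\omega_0,\omega_1\in\Sp^1$ satisfy $0<|\omega_0-\omega_1|<\epsilon$, and let $\Omega$ be any open set meeting $L$. Then for every $g'$ in an open dense subset of $\G_0$, there are $c,h_0>0$ such that the function
\[
F_h:=\Re E_h(\cdot\,;\omega_0,g')+\Re E_h(\cdot\,;\omega_1,g')
\]
satisfies $N_{\subset\Omega}(F_h)\geq ch^{-2}$ for all $0<h<h_0$.
\end{theorem}

Since $L$ may be a single point, every non-empty open set $\Omega$ is covered. This is \cite[Theorem 1]{Ing16}, with two points made explicit. First, the proof in \cite{Ing16} uses $K_g\neq\emptyset$ (see Remark 5 there). Second, it chooses $\epsilon$ after fixing a point of $\Omega$, although the printed statement puts $\epsilon$ before $\Omega$. Appendix \ref{sharp} shows that neither point can be avoided: the conclusion is false for the Euclidean plane, and there is no surface satisfying the hypotheses on which one $\epsilon$ serves for all $\Omega$.

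\subsubsection*{Idea of proof and organisation of the paper}
At the scale $h$, a distorted plane wave is a convergent sum of plane waves, one for each geodesic arriving from infinity with direction $\omega$. When $\omega_0$ and $\omega_1$ are close, the waves in $F_h$ come in almost identical pairs, and the relative phase within a pair acts as an adjustable amplitude. This observation, and the plan of perturbing the metric along one geodesic at a time, come from \cite{Ing16}. We implement them differently in three places.

\begin{itemize}
\item We use infinitely many directions rather than three. The Bessel function can then be approximated, and it has an obvious bounded nodal domain. This replaces the study of sums of three cosines and the non-domination argument.
\item We count nodal domains by integrating one trigonometric polynomial in the phases. This replaces the quantitative Kronecker theorem and the intermediate scale $h^{2/3}$.
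\item We then only need finitely many covectors to be non-zero. This follows by differentiating a length, with no lemma for connecting geodesics.
\end{itemize}

The first two ideas have a history in the theory of random waves. The barrier method is due to Nazarov and Sodin \cite{NS09}, and the construction of barriers from the support of a spectral measure is studied in \cite{NS16,KW18}. Averaging over the base point is the method of \cite{Bou14,BW16}, and it is combined with barriers in \cite[Proposition 5]{Ing21}. Generic independence of the phases of WKB states is also used in \cite{IR20}.

The proof occupies Sections \ref{criterion} and \ref{proof}. Like the original, it starts from the expansion of distorted plane waves found in \cite{Ing17}. That paper assumes non-positive curvature, which a perturbation may destroy, and the persistence of the expansion is only asserted in \cite[Remark 6]{Ing16}. We therefore prove it in Appendix \ref{wkb}, from the resolvent estimate of \cite{NZ09}. A reader who grants the same starting point as \cite{Ing16} needs neither appendix.

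\section{A criterion for a sum of waves to have many nodal domains}\label{criterion}

\subsection{Definition and statements}
Write $\D=\{y\in\R^2;\ |y|\leq3\}$ and $\T=\R/2\pi\Z$.

\begin{definition}
A \emph{barrier} is a continuous function $f:\D\to\R$ with $f(0)>0$ and $f<0$ on $\partial\D$.
\end{definition}

Barriers form an open cone in $C^0(\D)$. The first proposition produces one from pairs of plane waves, and the second turns barriers into nodal domains.

\begin{proposition}\label{pairs}
Let $(\xi_\beta)$ be an infinite family of distinct unit vectors in $\R^2$, and let $a_\beta>0$. There are angles $\vartheta_\beta$, all but finitely many equal to $\pi/2$, such that the following finite sum is a barrier:
\[
f(y)=\sum_\beta a_\beta\big[\cos(\xi_\beta\cdot y+\vartheta_\beta)+\cos(\xi_\beta\cdot y-\vartheta_\beta)\big].
\]
\end{proposition}

\begin{proposition}\label{count}
For every non-empty open set $U\subset\T^m$, there is a finite set $\mathcal N\subset\Z^m\setminus\{0\}$ with the following property. Let $V\subset\R^2$ be open, $\varphi:V\to\R^m$ smooth, and $F_h:V\to\R$ continuous. Suppose that
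\begin{enumerate}
\item[(i)] for small $h$, the function $y\mapsto F_h(x+hy)$ is a barrier whenever $x+h\D\subset V$ and $\varphi(x)/h\in U$;
\item[(ii)] there is $x_*\in V$ such that $d(n\cdot\varphi)(x_*)\neq0$ for all $n\in\mathcal N$.
\end{enumerate}
Then there is $c>0$ such that, for small $h$, $F_h$ has at least $ch^{-2}$ nodal domains relatively compact in $V$.
\end{proposition}

\subsection{Proof of Proposition \ref{pairs}}
Let $\mu$ be a signed measure on $\D$ which annihilates every $\cos(\xi_\beta\cdot y)$. The function $\xi\mapsto\int\cos(\xi\cdot y)\,d\mu(y)$ is real analytic on $\Sp^1$ and has infinitely many zeros, so it vanishes identically. Hence $\mu$ annihilates
\[
\frac1{2\pi}\int_{\Sp^1}\cos(\xi\cdot y)\,d\xi=J_0(|y|).
\]
By the Hahn--Banach theorem, this Bessel function lies in the closed span of the $\cos(\xi_\beta\cdot y)$ in $C^0(\D)$. It is a barrier, since $J_0(0)=1$ and $J_0(3)=-0.26\ldots$ Therefore some finite sum $\sum c_\beta\cos(\xi_\beta\cdot y)$ is a barrier. After multiplying it by a small positive number, we may write $c_\beta=2a_\beta\cos\vartheta_\beta$ with $\vartheta_\beta\in[0,\pi]$. \qed

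\subsection{Proof of Proposition \ref{count}}
Take a continuous function $q$ with $0\leq q\leq\mathbf 1_U$ and with mean $3\eta>0$. Approximate $q-\eta$ uniformly to within $\eta$ by a real trigonometric polynomial $Q$. Then $Q\leq\mathbf 1_U$, and the mean $\widehat Q(0)$ is positive. Let $\mathcal N$ be the set of non-zero frequencies of $Q$.

Choose $\chi\in C_c^\infty(V;[0,1])$ with $\chi(x_*)=1$, supported where $d(n\cdot\varphi)\neq0$ for all $n\in\mathcal N$. An integration by parts gives $\int\chi e^{in\cdot\varphi/h}=O(h)$ for $n\in\mathcal N$. Therefore
\[
\mathrm{Area}\{x\in\operatorname{supp}\chi;\ \varphi(x)/h\in U\}\geq\int\chi\,Q(\varphi/h)=\widehat Q(0)\int\chi+O(h).
\]
By (i), each point $x$ of this set belongs to a nodal domain contained in $x+h\D$. Such a domain has area at most $9\pi h^2$, so at least $ch^{-2}$ of them are needed to cover the set. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

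\subsection{Distorted plane waves as sums over rays}
Let $g'\in\G$, with curvature $\kappa$, and let $\omega\in\Sp^1$. The \emph{rays} of direction $\omega$ are the $g'$-geodesics $t\mapsto\Pi(s,t)$ such that $\Pi(s,t)=s\omega^\perp+t\omega$ for $t\leq-R_0$. They define a smooth map $\Pi=\Pi_{\omega,g'}:\R^2\to X$, which depends continuously on $(\omega,g')$ in the $C^1_{loc}$ topology. By the Gauss lemma and the Jacobi equation,
\[
\Pi^*g'=dt^2+J^2ds^2,\qquad \partial_t^2J=-\kappa J,\qquad J=1\ \text{ for }t\leq-R_0.
\]
The velocity $\partial_t\Pi(s,t)\in TX$ determines $\omega$, $s$ and $t$, as one sees by following the geodesic backwards. For $R>R_0$, put $X_R=X\setminus\{|x|>R\}$. A geodesic which leaves $X_R$ never returns, and $\Pi^{-1}(X_R)\subset[-R,R]\times[-R,\infty)$.

Here is the expansion of \cite{Ing17} in this notation. It is proved in Appendix \ref{wkb}.

\begin{proposition}\label{expansion}
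Let $(X,g)$ be as in Theorem \ref{main}, and let $R>R_0$. There are $C,\delta>0$ and a neighbourhood of $g$ such that, for all $g'$ in this neighbourhood, $\omega\in\Sp^1$ and $x\in X_R$, we have $J>0$ on $\Pi^{-1}(x)$ and
\begin{gather}
\sum_{\Pi(s,t)=x}e^{\delta t}J(s,t)^{-1/2}\leq C,\label{sum}\\
E_h(x;\omega,g')=\sum_{\Pi(s,t)=x}J(s,t)^{-1/2}e^{it/h}+o(1).\label{exp}
\end{gather}
For fixed $\omega$ and $g'$, the remainder tends to zero uniformly on $X_R$ as $h\to0$.
\end{proposition}

\begin{lemma}\label{infinite}
For the metric $g$, the map $\Pi$ is a covering with infinite fibres.
\end{lemma}
\begin{proof}
Since $\kappa\leq0$, we have $J\geq1$. Thus $\Pi^*g$ is a complete metric, and the local isometry $\Pi$ is a covering. If its fibres were finite, a trapped geodesic would lift to a bounded geodesic of $(\R^2,\Pi^*g)$. The Cartan--Hadamard theorem forbids this.
\end{proof}

\subsection{From the criterion to Theorem \ref{main}}

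\subsubsection*{The local model}
Take $R$ such that $L$ lies in the interior of $X_R$. Fix $(x_0,\omega)\in L\times\Sp^1$, and work in a chart around $x_0$ in which $g(x_0)$ is Euclidean.

Let $\beta\in\Pi_{\omega,g}^{-1}(x_0)$. For $(x,\omega',g')$ near $(x_0,\omega,g)$, the equation $\Pi_{\omega',g'}(s,t)=x$ has a unique solution near $\beta$. Put
\[
\varphi_\beta(x;\omega',g')=t,\qquad a_\beta(x;\omega',g')=J(s,t)^{-1/2}.
\]
Both $a_\beta$ and $d\varphi_\beta$ are continuous in $(x,\omega',g')$. At $(x_0,\omega,g)$, the $d\varphi_\beta$ are the velocities of the rays through $x_0$. By Lemma \ref{infinite}, they form an infinite family of distinct unit vectors. Proposition \ref{pairs} thus gives angles $\vartheta_\beta$ and a barrier $f$. Choose $\eta>0$ so that every continuous function within $3\eta$ of $f$ is a barrier.

Let $B$ be the finite set of those $\beta$ for which $t\leq T$. We take $T$ so large that $2Ce^{-\delta T}\leq\eta$ and that $\vartheta_\beta=\pi/2$ for $\beta\notin B$. By compactness of $[-R,R]\times[-R,T]$, there is a small open neighbourhood $V\times I\times\G_1$ of $(x_0,\omega,g)$ on which the solutions attached to $B$ are distinct and include every solution with $t\leq T$. For $\omega_0,\omega_1\in I$ and $g'\in\G_1$, set
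\[
\varphi(x)=\big(\varphi_\beta(x;\omega_j,g')\big)_{\beta\in B,\ j=0,1}\in\R^m,\qquad m=2|B|.
\]
By (\ref{sum}), (\ref{exp}) and Taylor's formula, we have, for $h$ small and $x+h\D\subset V$,
\begin{equation}\label{model}
\sup_{y\in\D}\Big|F_h(x+hy)-\sum_{\beta\in B}\sum_{j=0,1}a_\beta(x;\omega_j,g')\cos\big(d\varphi_\beta(x;\omega_j,g')\cdot y+\theta_{\beta,j}\big)\Big|\leq2\eta,
\end{equation}
where $\theta=\varphi(x)/h$.

Now regard $\theta\in\T^m$ as a free variable. The double sum depends continuously on $(x,\omega_0,\omega_1,g',\theta)$. It equals $f$ when $(x,\omega_0,\omega_1,g')=(x_0,\omega,\omega,g)$ and $\theta_{\beta,j}=(-1)^j\vartheta_\beta$. After shrinking $V$, $I$ and $\G_1$, it stays within $\eta$ of $f$ for all $\theta$ in a non-empty open set $U$. So hypothesis (i) of Proposition \ref{count} holds for all $\omega_0,\omega_1\in I$ and $g'\in\G_1$, with the same $U$. Let $\mathcal N$ be the finite set attached to $U$.

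\subsubsection*{Perturbing the metric}

\begin{lemma}\label{generic}
Let $\omega_0\neq\pm\omega_1$ be in $I$, and let $V'\subset V$ be open and non-empty. The set of $g'\in\G_1$ for which hypothesis (ii) of Proposition \ref{count} holds at some $x_*\in V'$ is open and dense in $\G_1$.
\end{lemma}

\begin{proof}
The set is open because $d\varphi$ is continuous in $g'$ and $\mathcal N$ is finite. To prove density, fix $g'\in\G_1$.

A ray is not periodic, so its self-crossings are transversal, hence countable. By Fubini's theorem, the corresponding parameters $(s,t)$ form a null set, whose image under $\Pi$ is also null. We can therefore choose $x_*\in V'$ which no ray of direction $\omega_0$ or $\omega_1$ visits twice.

For $i=(\beta,j)$, let $\gamma_i(x)$ be the part of the corresponding ray which ends at $x$. The curves $\gamma_i(x_*)$ have distinct final velocities. Two of them either cross only transversally, or are the two halves into which $x_*$ cuts a single ray. In both cases they have countably many common points. So, if $\gamma_i(x_*)$ meets $X_0$, it has a point $q_i\in X_0\setminus\{x_*\}$ which it visits once and which the other curves avoid.

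Near $q_i$, use the coordinates $(s,t)$ of this ray. Put $v_i=(s-s(q_i))\chi_i$, where $\chi_i\geq0$ is a bump function at $q_i$ with small support in $X_0$. Consider the metrics $g_\tau=\exp(2\sum_i\tau_iv_i)\,g'$. Up to a constant, $\varphi_l(x)$ is the length of a geodesic which starts orthogonally from a fixed line in the Euclidean end and stops at $x$. It is smooth in $(x,\tau)$, and the first variation formula gives
\[
\partial_{\tau_i}\varphi_l(x)\big|_{\tau=0}=\int_{\gamma_l(x)}v_i\,dt.
\]
For $x$ near $x_*$, this vanishes if $l\neq i$. If $l=i$, it equals $(s-s(q_i))\int\chi_i(s,t)\,dt$, where $s=s(x)$ labels the ray $\gamma_i(x)$. The differential of this function at $x_*$ is a positive multiple of $ds\neq0$.

Let $n\in\mathcal N$. If $n_i\neq0$ for some $i$ such that $\gamma_i(x_*)$ meets $X_0$, then $\tau\mapsto d(n\cdot\varphi)(x_*)$ has a non-zero derivative at $0$. Otherwise $n$ involves only straight lines, at most one for each $\omega_j$. In that case $d(n\cdot\varphi)(x_*)$ is a non-trivial combination of $\omega_0$ and $\omega_1$, and is already non-zero. Choose $\tau$ outside the kernels of these finitely many non-zero derivatives. Then $g_{r\tau}$ satisfies (ii) for all small $r>0$.
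\end{proof}

\subsubsection*{End of the proof}
Cover $L\times\Sp^1$ by finitely many of the sets $V\times I$ built above. Let $\epsilon\leq1$ be a Lebesgue number of this cover, and let $\G_0$ be the intersection of the corresponding sets $\G_1$. If $\Omega$ meets $L$ and $0<|\omega_0-\omega_1|<\epsilon$, then one set of the cover satisfies $V\cap\Omega\neq\emptyset$ and $\omega_0,\omega_1\in I$. On $V\cap\Omega$, hypothesis (i) holds for all $g'\in\G_0$. By Lemma \ref{generic}, hypothesis (ii) holds for $g'$ in an open dense subset of $\G_0$. Proposition \ref{count} gives the theorem. \qed

\appendix

\section{Proof of Proposition \ref{expansion}}\label{wkb}

We sum a single WKB state over the fibres of $\Pi$, as is done for Eisenstein series in constant curvature (see \cite{GN14}). We use the following known facts.

For $\rho\in K_g$, let $u^+(\rho)$ be the logarithmic derivative of the unstable Jacobi field. This field has no zero because $\kappa\leq0$, and $u^+$ is continuous. Put $z_T(\rho)=\exp(-\frac12\int_0^Tu^+(\Phi^t\rho)\,dt)$. The topological pressure of half the unstable Jacobian is
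\[
\mathcal P=\sup_{r>0}\ \limsup_{T\to\infty}\frac1T\log\sup_S\sum_{\rho\in S}z_T(\rho),
\]
where $S$ runs over the $(r,T)$-separated subsets of $K_g$. On a surface, $\dim_{Haus}K_g<2$ is equivalent to $\mathcal P<0$ \cite[\S1]{NZ09}. By structural stability \cite[Chapter 18]{KH95}, hyperbolicity and negativity of the pressure persist for $g'$ near $g$. Under these two conditions, \cite[Theorem 5]{NZ09} states that the outgoing resolvent of $P=-h^2\Delta_{g'}-1$ satisfies
\begin{equation}\label{NZ}
\|\chi P^{-1}\chi\|_{L^2\to L^2}=O(h^{-1}|\log h|)\qquad\text{for every }\chi\in C_c^\infty(X).
\end{equation}

Write $M=X_{R+3}$, $D=\Pi^{-1}(M)$ and $u=\partial_tJ/J$. Then $\partial_tu=-u^2-\kappa$, and $u=0$ where a ray enters $M$. In Steps 1 and 2, the constants are uniform in $\omega$ and in $g'$ near $g$.

\paragraph{Step 1: the rays diverge.}
There is $T_0$ such that every $g$-geodesic segment of length $T_0$ in $M$ meets $\{\kappa<0\}$. Otherwise a limit of longer and longer segments would be a trapped geodesic with a parallel normal Jacobi field, contrary to hyperbolicity.

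Along a geodesic starting in $M$, solve $w'=-w^2-\kappa$ with $w(0)=0$. For $g$ we have $w\geq0$, and $w(T_0)>0$ if the geodesic stays in $M$ until time $T_0$. By compactness, for $g'$ near $g$ we have $w\geq-1$ on $[0,T_0]$; moreover $w(T_0)$ and $\int_0^{T_0}w$ have a positive lower bound if the geodesic stays in $M$. Comparing $u$ with $w$ on successive intervals of length $T_0$, we find $\lambda>0$ such that, on $D$,
\begin{equation}\label{growth}
|u|\leq C,\qquad 0<J(s,t')\leq Ce^{-\lambda(t-t')}J(s,t)\quad\text{for }t'\leq t.
\end{equation}
In particular $J\geq1/C$. Hence smooth paths in $M$ lift, and $\Pi:D\to M$ is a covering.

\paragraph{Step 2: proof of (\ref{sum}).}
Put $\delta=-\mathcal P/4$. Take $r$ much smaller than the injectivity radius, and so small that $u^+$ varies by at most $\delta$ over distances at most $r$. Fix $T$ large and a maximal $(r,T)$-separated set $S\subset K_g$, so that $\sum_Sz_T\leq e^{-3\delta T}$.

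We claim that there is $T_1$ with the following property, for $g'$ near $g$. If a ray lies in $M$ during $[t_0-T_1,t_0+T+T_1]$, then there is $\rho\in S$ such that, for $0\leq t\leq T$, the point $\Pi(s,t_0+t)$ is within $2r$ of the base point of $\Phi^t\rho$, and
\[
|u(s,t_0+t)-u^+(\Phi^t\rho)|\leq2\delta.
\]
Indeed, take counterexamples with $T_1\to\infty$ and $g'\to g$. A subsequence converges to the orbit of some $\rho'\in K_g$. By (\ref{growth}), $J(s,t_0+\cdot)/J(s,t_0)$ converges to a Jacobi field which decays in the past. Thus $u(s,t_0+t)\to u^+(\Phi^t\rho')$. By maximality of $S$, the orbit of $\rho'$ stays within $r$ of that of some $\rho\in S$ on $[0,T]$. This is a contradiction.

Let $(s,t)\in\Pi^{-1}(x)$, with $x\in M$. Cut the part of the ray in $M$ up to time $t$ into $n\geq0$ consecutive pieces of length $T$ to which the claim applies, and two end pieces of bounded length. This gives a word $(\rho_1,\dots,\rho_n)\in S^n$ such that
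\[
e^{\delta t}J(s,t)^{-1/2}\leq Ce^{2n\delta T}z_T(\rho_1)\cdots z_T(\rho_n).
\]

Each word comes from boundedly many points of the fibre. To see this, join $-(R+3)\omega$ to $x$ by following first the incoming half of $\partial M$ and then the ray. Since $\Pi$ is a covering, the homotopy class of this path determines $(s,t)$. Two such paths with the same word are $4r$-close away from end pieces of bounded length. Their classes therefore differ only by a loop of bounded length at each end, which leaves boundedly many possibilities.

The sum in (\ref{sum}) is thus at most $C\sum_ne^{-n\delta T}$, for every $x\in M$.

\paragraph{Step 3: an approximate solution.}
From now on $g'$ and $\omega$ are fixed. Let $Y=J^{-1}\partial_s$. The orthonormal frame $(\partial_t,Y)$ has connection coefficients $0$ and $\pm u$, and $\Delta=\partial_t^2+u\partial_t+Y^2$. Call a function on $D$ \emph{tame} if it and all its iterated derivatives along $\partial_t$ and $Y$ grow at most polynomially in $t$.

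Since $[\partial_t,Y]=-uY$, there are constants $c_{mj}$ such that
\begin{equation}\label{comm}
(\partial_t+mu)Y^mf=Y^m\partial_tf+\sum_{0<j<m}c_{mj}(Y^{m-j}u)\,Y^jf.
\end{equation}
For $\ell\geq0$, the inverse of $\partial_t+\ell u$ with zero data at the entrance has the kernel $(J(s,t')/J(s,t))^\ell$, $t'\leq t$. This kernel is bounded by (\ref{growth}), so the inverse preserves polynomial growth.

For $f=u$ and $m\geq1$, (\ref{comm}) expresses $(\partial_t+(m+2)u)Y^mu$ as a polynomial in the $Y^ju$ with $j<m$ and in components of covariant derivatives of $\kappa$. These components are bounded. By induction all the $Y^mu$ have polynomial growth, and the Riccati equation then shows that $u$ is tame. The same induction shows that the primitive in $t$ of a tame function, taken from the entrance, is tame if the function vanishes near the entrance. This applies to $\log J$. Writing $a=J^{-1/2}$, it then applies to $b=\frac i2\int a^{-1}\Delta a\,dt$. Since $(2\partial_t+u)a=0$, we get
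\[
P\big(e^{it/h}a(1+hb)\big)=-h^3e^{it/h}\Delta(ab).
\]

Let $Z\subset M$ be a small disc, and let $\sigma_\beta$ be the inverse branches of $\Pi$ over $Z$. For $f$ tame and all $m,N$, we have
\begin{equation}\label{normal}
\sum_\beta\big(1+\sup_Z|t\circ\sigma_\beta|\big)^N\,\|(af)\circ\sigma_\beta\|_{C^m(Z)}<\infty.
\end{equation}
Indeed, $t\circ\sigma_\beta$ is $1$-Lipschitz, so (\ref{sum}) bounds the same sum with $W^{m+3,1}(Z)$ norms, and these control the $C^m(Z)$ norms. Therefore
\[
G_h(x):=\sum_{\Pi(s,t)=x}e^{it/h}a(1+hb)
\]
is smooth inside $M$ and satisfies $PG_h=O(h^3)$. It differs from the sum in (\ref{exp}) by $O(h)$.

\paragraph{Step 4: comparison with $E_h$.}
Write $e_h=e^{ix\cdot\omega/h}$. Take a cut-off $\chi$ equal to $1$ on $X_{R+2}$ and supported inside $M$, and put $f_h=[P,\chi](G_h-e_h)$. In the annulus containing the support of $f_h$, every ray which has met $\overline{X_0}$ points outwards. So does $\omega$, except on $\{x\cdot\omega\leq0\}$, near which $e_h$ cancels the term of the straight ray. After a partition of unity, $f_h$ is thus a sum of WKB states whose phases $\phi$ increase in the radial direction.

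The outgoing solution of $(-h^2\Delta-1)w_h=f_h$ in the Euclidean plane is
\[
w_h(x)=\frac{i}{4h^2}\int H_0^{(1)}(|x-y|/h)\,f_h(y)\,dy,
\]
and $e^{-ir}H^{(1)}_0(r)$ is a symbol for $r\geq1$. For $|x|\leq R+1$, the radial derivative in $y$ of $|x-y|+\phi(y)$ has a positive lower bound. We integrate by parts and sum using (\ref{normal}). This gives $w_h=O(h^\infty)$ on $\{|x|\leq R+1\}$, with all derivatives.

Let $\chi_0$ be a cut-off equal to $1$ near $\overline{X_0}$ and supported in $X_{R+1}$. The function
\[
W_h=E_h-\chi G_h-(1-\chi)e_h+(1-\chi_0)w_h
\]
is outgoing, and $PW_h=-\chi PG_h-[P,\chi_0]w_h$ is $O(h^3)$ and supported in $M$. By (\ref{NZ}), $\|W_h\|_{L^2(M)}=O(h^2|\log h|)$. Elliptic estimates on discs of radius $h$ lose a factor $h^{-1}$, so $W_h=O(h|\log h|)$ uniformly on $X_R$. This proves (\ref{exp}). \qed

\section{The two conditions in the statement are necessary}\label{sharp}

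Consider the terms of (\ref{exp}) for $\omega_0$ and $\omega_1$ together. We say that one wave \emph{dominates} at $x$ if its amplitude exceeds the sum of all the others. By (\ref{sum}), this is an open condition on $(x,g')$.

\begin{lemma}\label{dom}
If one wave dominates on the closure of a small disc $\Omega$, then $N_{\subset\Omega}(F_h)=0$ for small $h$.
\end{lemma}
\begin{proof}
Use the coordinates $(s,t)$ of this wave. There is $\alpha>0$ such that, for small $h$, $F_h$ has no zero near $\overline\Omega$ with $\operatorname{dist}(t/h,\pi\Z)\leq\alpha$. Every line $\{t=\text{const}\}$ leaves $\Omega$. A nodal domain $\mathcal O\subset\Omega$ thus avoids these bands, and lies in a strip of width $(\pi-2\alpha)h$. Poincar\'e's inequality in the variable $t$ gives
\[
h^{-2}\int_{\mathcal O}F_h^2=\int_{\mathcal O}|\nabla F_h|^2\geq\frac{(1-O(h))\,\pi^2}{(\pi-2\alpha)^2h^2}\int_{\mathcal O}F_h^2,
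\]
which is impossible for small $h$.
\end{proof}

\subsubsection*{The number $\epsilon$ cannot be independent of $\Omega$}
Let $(X,g)$ be as in Theorem \ref{main}, and let $\omega_0\neq\omega_1$ be arbitrary. We find a point, far away in the shadow of $\omega_0$, at which one wave dominates for $g$. By Lemma \ref{dom}, the lower bound then fails in a disc around this point, for all $g'$ near $g$.

The curvature is negative somewhere, and $\Pi_{-\omega_0,g}$ is onto. Reversing time, we find a compact interval $\Sigma\subset(-R_0,R_0)$ of positive length such that every geodesic escaping along a line $\sigma\omega_0^\perp+\R_+\omega_0$, $\sigma\in\Sigma$, has met $\{\kappa<0\}$. Put $I_r=\Sigma\omega_0^\perp+r\omega_0$. For large $r$, each point of $I_r$ receives a straight ray of direction $\omega_1$, with amplitude $1$. All the other rays of direction $\omega_0$ or $\omega_1$ arriving there are \emph{scattered}, that is, they have met $X_0$.

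For either direction, let $A_r\subset[-R_0,R_0]$ be the set of labels $s$ of scattered rays which reach $I_r$. If $s\in A_r$ for arbitrarily large $r$, the ray escapes along one of the lines above. Then $\partial_tJ>0$ at its exit, so the exit direction has a non-zero derivative in $s$. Such $s$ are isolated, and hence $|A_r|\to0$. A change of variables now gives
\[
\int_{I_r}\sum_{\text{scattered}}J^{-1}\,d\sigma\leq2|A_r|\longrightarrow0.
\]
So there are points $x_r\in I_r$ at which the largest scattered amplitude, for both directions, tends to $0$.

Index the amplitudes by the sheets of $\Pi$ over the half-plane $\{x\cdot\omega_0\geq R_0\}$. A scattered ray reaching $x_r$ enters this half-plane through the segment $[-R_0,R_0]\omega_0^\perp+R_0\omega_0$, and its amplitude does not increase afterwards. By (\ref{normal}), the suprema of the amplitudes over this segment are summable. By dominated convergence, the sum of the scattered amplitudes at $x_r$ tends to $0$. The straight wave therefore dominates at $x_r$ for large $r$.

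\subsubsection*{The trapped set cannot be empty}
Let $(X,g)$ be the Euclidean plane, and $X_0$ a disc. Proposition \ref{expansion} still holds, with a single term: Step 2 is not needed, and (\ref{NZ}) follows from the non-trapping estimate. For $g_\tau=e^{2\tau v}g$ with $v\in C_c^\infty(X_0)$, the Jacobi equation gives
\[
J=1+\tau p(x,\omega)+O(\tau^2),\qquad p(x,\omega)=\int_0^\infty r\,\Delta v(x-r\omega)\,dr.
\]
Fix $x_0\notin\overline{X_0}$, and choose $v$ with $p(x_0,\cdot)\not\equiv0$. This function vanishes for some directions, so $\partial_\omega p(x_0,\omega_*)\neq0$ for some $\omega_*$. Let $\Omega$ be a small disc around $x_0$. For all distinct $\omega_0,\omega_1$ near $\omega_*$, we have $p(\cdot,\omega_0)\neq p(\cdot,\omega_1)$ throughout $\overline\Omega$. Thus one of the two waves dominates on $\overline\Omega$ for every small $\tau\neq0$, and for all metrics near $g_\tau$. By Lemma \ref{dom}, the lower bound does not hold for a generic perturbation of $g$.

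\begin{thebibliography}{Bou14}

\bibitem[Bou14]{Bou14}
J.~Bourgain.
\newblock On toral eigenfunctions and the random wave model.
\newblock {\em Israel J. Math.}, 201:611--630, 2014.

\bibitem[BW16]{BW16}
J.~Buckley and I.~Wigman.
\newblock On the number of nodal domains of toral eigenfunctions.
\newblock {\em Ann. Henri Poincar\'e}, 17, 2016. arXiv:1511.04382.

\bibitem[GN14]{GN14}
C.~Guillarmou and F.~Naud.
\newblock Equidistribution of Eisenstein series for convex co-compact hyperbolic manifolds.
\newblock {\em Amer. J. Math.}, 136, 2014.

\bibitem[Ing16]{Ing16}
M.~Ingremeau.
\newblock Lower bounds for the number of nodal domains for sums of two distorted plane waves in non-positive curvature.
\newblock arXiv:1612.01911, 2016.

\bibitem[Ing17]{Ing17}
M.~Ingremeau.
\newblock Distorted plane waves on manifolds of nonpositive curvature.
\newblock {\em Comm. Math. Phys.}, 350, 2017. arXiv:1512.06818.

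\bibitem[Ing21]{Ing21}
M.~Ingremeau.
\newblock Local weak limits of Laplace eigenfunctions.
\newblock {\em Tunisian J. Math.}, 3, 2021. arXiv:1712.03431.

\bibitem[IR20]{IR20}
M.~Ingremeau and A.~Rivera.
\newblock How Lagrangian states evolve into random waves.
\newblock arXiv:2011.02943, 2020.

\bibitem[KH95]{KH95}
A.~Katok and B.~Hasselblatt.
\newblock {\em Introduction to the Modern Theory of Dynamical Systems}.
\newblock Cambridge University Press, 1995.

\bibitem[KW18]{KW18}
P.~Kurlberg and I.~Wigman.
\newblock Variation of the Nazarov--Sodin constant for random plane waves and arithmetic random waves.
\newblock {\em Adv. Math.}, 330, 2018. arXiv:1707.00766.

\bibitem[NS09]{NS09}
F.~Nazarov and M.~Sodin.
\newblock On the number of nodal domains of random spherical harmonics.
\newblock {\em Amer. J. Math.}, 131:1337--1357, 2009.

\bibitem[NS16]{NS16}
F.~Nazarov and M.~Sodin.
\newblock Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions.
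\newblock {\em J. Math. Phys. Anal. Geom.}, 12, 2016. arXiv:1507.02017.

\bibitem[NZ09]{NZ09}
S.~Nonnenmacher and M.~Zworski.
\newblock Quantum decay rates in chaotic scattering.
\newblock {\em Acta Math.}, 203:149--233, 2009. arXiv:0706.3242.

\end{thebibliography}
\end{document}
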